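\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Gromov hyperbolicity and $\Cb$-convex John domains]{Gromov hyperbolicity, products, and $\Cb$-convex John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded $\Cb$-convex John domains, and in particular the bounded $\Cb$-convex Lipschitz domains, whose Kobayashi metric is Gromov hyperbolic. They are the ones whose two-dimensional sections cannot be rescaled to converge to a product of two proper planar domains. An equivalent condition is a single inequality for the radii of affine disks. We deduce that the boundary of such a domain contains no holomorphic disk. We also construct Gromov hyperbolic $\Cb$-convex domains with log-Lipschitz boundary containing a complex affine ball of codimension one.
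\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large scale geometry of the Kobayashi distance $K_\Omega$ on domains $\Omega\subset\Cb^d$ with rough boundary. We always assume $d\geq 2$. A domain is \emph{$\Cb$-convex} if each of its non-empty sections by complex lines is connected and simply connected. We ask which of these domains are Gromov hyperbolic.

For bounded convex domains the answer is known. After the work of Balogh and Bonk~\cite{BB} on strongly pseudoconvex domains, Zimmer~\cite{Z16} showed that a smoothly bounded convex domain is Gromov hyperbolic exactly when it has finite type. He later removed the smoothness:

\begin{theorem}\cite[Theorem 1.5]{Z22}\label{thm:convex}
A bounded convex domain is Gromov hyperbolic if and only if no limit of its affine images that is free of complex lines has a non-constant holomorphic disk in its boundary.
\end{theorem}

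Wang and Zimmer~\cite[Theorem 1.5]{WZ} gave a second characterization, by the rate at which affine disks shrink near the boundary.

The $\Cb$-convex case was first studied in~\cite{Z17}. There Zimmer proved that Gromov hyperbolicity excludes holomorphic disks from a $C^1$ boundary, and that this fails without some regularity. Bracci, Gaussier, Nikolov, and Thomas~\cite[Proposition 4.2]{BGNT} excluded affine disks from a Lipschitz boundary. The strongest results we know of are due to Sarkar. Write $\delta_\Omega(p)$ for the distance from $p$ to $\partial\Omega$, and $\delta_\Omega(p;v)$ for the same distance measured in the line $p+\Cb v$.

\begin{theorem}\cite[Theorems 1.1 and 1.6]{S}\label{thm:sarkar}
Let $\Omega\subset\Cb^d$ be a bounded $\Cb$-convex domain.
\begin{enumerate}
\item If $\partial\Omega$ is $C^\infty$, then $(\Omega,K_\Omega)$ is Gromov hyperbolic if and only if $\partial\Omega$ has finite type.
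\item If $\partial\Omega$ is Lipschitz and $(\Omega,K_\Omega)$ is Gromov hyperbolic, then $\delta_\Omega(p;v)\leq C\delta_\Omega(p)^\lambda$ for some $C,\lambda>0$.
\end{enumerate}
\end{theorem}

Sarkar also proves a version of (2) that compares two depths in a Lipschitz chart, again as a necessary condition. We give conditions that are necessary and sufficient, on a class larger than the Lipschitz domains.

\begin{definition} \
\begin{enumerate}
\item A bounded domain $\Omega$ is a \emph{John domain} if there are $o\in\Omega$ and $c_0>0$ such that each point of $\Omega$ is the start of a unit speed curve $\gamma$ in $\Omega$ which ends at $o$ and satisfies $\delta_\Omega(\gamma(s))\geq c_0s$.
\item Open sets $G_n\subset\Cb^m$ \emph{converge} to an open set $G$ if every compact subset of $G$ lies in $G_n$ for large $n$, and every point outside $G$ is a limit of points $x_n\notin G_n$.
\item A \emph{limit of plane sections} of $\Omega\subset\Cb^d$ is a connected component of a limit of sets $T_n^{-1}(\Omega)$, where $T_n:\Cb^2\to\Cb^d$ are complex affine maps.
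\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Cb^d$ be a bounded $\Cb$-convex John domain. The following are equivalent:
\begin{enumerate}
\item $(\Omega,K_\Omega)$ is Gromov hyperbolic.
\item No product $D_1\times D_2$ of domains $D_1,D_2\subsetneq\Cb$ is a limit of plane sections of $\Omega$.
\item There are $C,\lambda>0$ such that, for all $p,q\in\Omega$ and $v\neq0$,
\begin{equation}\label{eq:E}
\frac{\delta_\Omega(p;v)}{\delta_\Omega(q;v)}\leq C\left(\frac{\delta_\Omega(p)}{H}\right)^{\lambda}\frac{H}{\delta_\Omega(q)},
\qquad\text{where } H=\delta_\Omega(q)+|p-q|.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item Bounded Lipschitz domains are John domains, so the theorem applies to every domain in Theorems~\ref{thm:convex} and~\ref{thm:sarkar}. To our knowledge the characterization is new even for $C^1$ boundaries.
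\item With $\lambda=0$ and $C=1$, inequality~\eqref{eq:E} holds on every bounded $\Cb$-convex domain, see~\eqref{eq:compare}. So (3) asks for a gain in a universal inequality.
\item The implication (1)$\Rightarrow$(2) does not use the John condition. We do not obtain a characterization for domains that fail this condition.
\end{enumerate}
\end{remark}

From Theorem~\ref{thm:main} we derive an extension of the obstructions in~\cite{Z17,BGNT,S}.

\begin{theorem}\label{thm:disks}
Let $\Omega\subset\Cb^d$ be a bounded $\Cb$-convex John domain with $(\Omega,K_\Omega)$ Gromov hyperbolic. Then $\delta_\Omega(p;v)\leq C\delta_\Omega(p)^\lambda$ for some $C,\lambda>0$, and $\partial\Omega$ contains no non-constant holomorphic disk.
\end{theorem}

\subsection{How much regularity is needed} Call $\partial\Omega$ \emph{log-Lipschitz} if $\Omega$ is locally the region above the graph of a function with modulus of continuity $O(t\log(1/t))$. Such a boundary is H\"older of every exponent less than one. By modifying the cone used in~\cite[Proposition 1.9]{Z17}, we show that Lipschitz regularity is the exact threshold on the H\"older scale.

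\begin{theorem}\label{thm:sharp}
In each dimension $d\geq2$ some bounded $\Cb$-convex domain with log-Lipschitz boundary is Gromov hyperbolic and has a complex affine ball of dimension $d-1$ in its boundary.
\end{theorem}

In the other direction, the boundaries allowed in Theorems~\ref{thm:main} and~\ref{thm:disks} need not be graphs.

\begin{proposition}\label{prop:spiral}
There is a bounded $\Cb$-convex John domain in $\Cb^2$ with a boundary point that is not the endpoint of any open segment in the domain.
\end{proposition}

\subsection{Products and the Hilbert metric} Benoist~\cite{Be} showed that the Hilbert metric of a bounded convex domain in the real plane is Gromov hyperbolic exactly when no triangle is a limit of its projective images. Condition (2) is a complex counterpart, with products in place of triangles. Testing the Kobayashi metric on affine limits is an idea from~\cite{Z16,Z22}. Condition (3) is modeled on the expansion property of~\cite{WZ}, and joining points by curves that first move away from the boundary goes back to~\cite{BB}.

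The sufficiency proofs in~\cite{Z22,WZ,S} rely on convexity or on a collar of the boundary. We have neither. Our substitute is Proposition~\ref{prop:neck}, which says that where a line section is narrow, the domain is wide in the directions transverse to the line.

\section{Preliminaries}

\subsection{Basic notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $B_r(x)$ is the open Euclidean ball, and $\Delta\subset\Cb$ is the unit disk.
\item Affine maps are complex affine, and $f'$ is the linear part of an affine map $f$.
\item We write $\delta$ for $\delta_\Omega$ when the domain is clear.
\end{itemize}

\subsection{The Kobayashi metric on $\Cb$-convex domains}
Let $\Omega$ be a $\Cb$-convex domain containing no complex line, and let $\Ac$ be the set of affine functions $\Cb^d\to\Cb$ with no zero in $\Omega$. We use three known facts.
\begin{itemize}
\item Each point outside $\Omega$ is a zero of some $f\in\Ac$ \cite[Theorem 2.3.9]{APS}.
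\item If $f\in\Ac$ is non-constant, then $f(\Omega)$ is simply connected \cite[Theorem 2.3.6]{APS}. So there is a branch of the logarithm on $f(\Omega)$, which defines $\log f$ on $\Omega$.
\item Put $\norm{v}_p=|v|/\delta(p;v)$. The infinitesimal Kobayashi metric satisfies $\frac14\norm{v}_p\leq k_\Omega(p;v)\leq\norm{v}_p$ \cite[Proposition 1]{NPZ}.
\end{itemize}
The first fact gives
\begin{equation}\label{eq:sup}
\norm{v}_p=\sup_{f\in\Ac}\frac{|f'(v)|}{|f(p)|}\leq\frac{|v|}{\delta(p)}
\end{equation}
(compare \cite[Lemma 2.1]{S}). Thus $\norm{\cdot}_p$ is a norm, and its open unit ball centered at $p$ lies in $\Omega$. Consequently
\begin{equation}\label{eq:half}
\norm{v}_p\leq\tfrac12\quad\Longrightarrow\quad p+v\in\Omega,\quad\delta(p+v)\geq\tfrac12\delta(p),\quad K_\Omega(p,p+v)\leq1.
\end{equation}
For $q\in\Omega$, $f\in\Ac$, and any $x\in\Cb^d$ we have $|f(x)|\leq(1+\norm{x-q}_q)|f(q)|$. Hence
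\begin{equation}\label{eq:compare}
\norm{v}_q\leq(1+\norm{p-q}_q)\norm{v}_p\qquad(p,q\in\Omega).
\end{equation}
Integrating $d\log f$ along curves gives $|\log f(q)-\log f(p)|\leq4K_\Omega(p,q)$, and so
\begin{equation}\label{eq:lower}
\norm{q-p}_p\leq e^{4K_\Omega(p,q)}-1,\qquad\delta(q)\leq e^{4K_\Omega(p,q)}\delta(p).
\end{equation}
The first estimate is due to Nikolov and Trybu\l a~\cite{NT}. It follows that the length space $(\Omega,K_\Omega)$ is proper, and therefore geodesic.

\subsection{Gromov hyperbolic metric spaces}
A geodesic space is \emph{Gromov hyperbolic} if each side of each geodesic triangle lies within a fixed distance of the union of the other two sides.

We use the criterion of Masur--Schleimer and Bowditch \cite[Proposition 3.1]{Bo}. Suppose any two points $x,y$ of a geodesic space $(X,d)$ are joined by a path $L(x,y)$. Suppose also that, for some constant $B$, the path $L(x,y)$ has diameter at most $B$ when $d(x,y)\leq1$, and always lies in the $B$-neighborhood of $L(x,z)\cup L(z,y)$. Then $X$ is Gromov hyperbolic. (The cited statement concerns graphs. Apply it to the graph on $X$ whose edges join points at distance at most one.)

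\begin{lemma}\label{lem:criterion}
Let $(X,d)$ be a geodesic space, $h:X\to(0,\infty)$, and $C_0>0$. Suppose each $x\in X$ is assigned a curve $(x_s)_{s\geq0}$ with $x_0=x$, such that:
\begin{enumerate}
\item[(a)] $d(x_s,x_t)\leq C_0\log\frac{h(x)+t}{h(x)+s}$ for $s\leq t$;
\item[(b)] for every $M$ there is $\Lambda$ such that $d(x_s,y_s)\leq M$ implies $d(x_r,y_r)\leq C_0$ for all $r\geq\Lambda(h(x)+s)$.
\end{enumerate}
Then $X$ is Gromov hyperbolic.
\end{lemma}

\begin{proof}
Let $s(x,y)$ be the least $s\geq0$ with $d(x_r,y_r)\leq C_0$ for all $r\geq s$. Let $L(x,y)$ consist of the curves of $x$ and $y$ up to time $s(x,y)$, together with a geodesic between their ends. By (a) and (b), if $d(x_s,y_s)\leq M$ and $s\leq r\leq s(x,y)$, then $d(x_s,x_r)$ and $d(y_s,y_r)$ are at most $C_0\log(1+\Lambda)$.

Taking $s=0$ and $M=1$ gives the diameter bound. Next take $s=\max\{s(x,z),s(z,y)\}$ and $M=2C_0$. Then every point of $L(x,y)$ is uniformly close to some $x_r$ or $y_r$ with $r\leq s$, say $x_r$. If $r\leq s(x,z)$, then $x_r\in L(x,z)$. Otherwise $r\leq s(z,y)$, and $x_r$ is within $C_0$ of $z_r\in L(z,y)$.
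\end{proof}

\subsection{John domains}\label{sec:john}
Let $\Omega$ be a bounded John domain. After a dilation, its diameter is at most $1/2$ and the curves in the definition have length at most $1$. Since also $\delta(\gamma(s))\geq\delta(\gamma(0))-s$, these curves satisfy $\delta(\gamma(s))\geq c\,(\delta(\gamma(0))+s)$ with $c=\min\{c_0/3,\delta(o)/2\}\leq1/4$.

Call a $1$-Lipschitz curve $\gamma:[0,\infty)\to\Omega$ \emph{ascending} if $\gamma(s)=o$ for $s\geq1$ and
\[
\delta(\gamma(s))\geq c\,\big(\delta(\gamma(0))+s\big)\qquad(0\leq s\leq1).
\]
Every point starts an ascending curve. Every tail $\gamma(s_0+\cdot)$ of an ascending curve is ascending, because $\delta(\gamma(s_0))\leq\delta(\gamma(0))+s_0$ and $\delta(o)\geq2c$. Following an ascending curve for time $r/2$ shows that, for $0<r\leq1$,
\begin{equation}\label{eq:cork}
\dist(y,\Omega)<r/2\quad\Longrightarrow\quad\text{some } z\in\Omega\cap B_r(y)\text{ has }\delta(z)\geq cr/2.
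\end{equation}

\section{Narrow passages in line sections}

In this section $\Omega$ is any bounded $\Cb$-convex domain. For $a\neq b$ in $\Omega$, let $\langle a,b\rangle$ be the Poincar\'e geodesic from $a$ to $b$ in the section of $\Omega$ by the line through these points. Parametrize it on $[0,1]$ with constant speed, and let $\langle a,a\rangle$ be constant.

If $t=\norm{a-b}_b<1$, this geodesic has length at most $\frac12\log\frac{1+t}{1-t}$. So~\eqref{eq:lower} gives
\begin{equation}\label{eq:short}
\norm{a-b}_b\leq\tfrac1{10},\quad z\in\langle a,b\rangle\quad\Longrightarrow\quad\norm{z-b}_b\leq5\norm{a-b}_b.
\end{equation}

\begin{lemma}\label{lem:cont}
The curve $\langle a,b\rangle$ depends continuously on $(a,b)\in\Omega\times\Omega$.
\end{lemma}

\begin{proof}
On the diagonal use~\eqref{eq:short}. Off the diagonal, the domain $D_{a,b}=\{\zeta:a+\zeta(b-a)\in\Omega\}$ varies continuously. Indeed $\Omega$ is open, and each point outside $D_{a,b}$ is a simple zero of $f(a+\zeta(b-a))$ for some $f\in\Ac$. By Carath\'eodory's kernel theorem, the normalized Riemann maps and their inverses vary continuously too.
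\end{proof}

The next lemma puts the connectedness of line sections in quantitative form.

\begin{lemma}\label{lem:two}
Let $a,b\in\Omega$ and $f,g\in\Ac$ with $f(a)=g(a)=1$, and choose the logarithms that vanish at $a$. If $|\Imag(\log f(b)-\log g(b))|>\pi/3$, then
\[
|f'(v)-g'(v)|\leq2\norm{v}_b\,|f(b)-g(b)|\qquad\text{for all }v\in\Cb^d.
\]
\end{lemma}

\begin{proof}
Otherwise $f(b_1)=g(b_1)$ at some point $b_1=b+tv$ with $\norm{tv}_b\leq1/2$. If $b_1\neq a$, then $f=g$ on the line through $a$ and $b_1$, which meets $\Omega$ in a connected set. So in any case $\log f(b_1)=\log g(b_1)$. On the segment from $b$ to $b_1$ we have $|f/f(b)-1|\leq1/2$, so $\Imag\log f$ changes by at most $\pi/6$. The same holds for $g$. This contradicts the hypothesis.
\end{proof}

We also need a classical estimate \cite[Corollary 4.18]{P}. There is a universal $C_1\geq1$ such that, for any conformal map $\phi$ of $\Delta$ onto a domain $D\subset\Cb$, each quarter of $\partial\Delta$ contains the end of a radius whose image has length at most $C_1\delta_D(\phi(0))$. Put $C_2=52C_1$.

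\begin{proposition}\label{prop:neck}
Let $a\neq b$ be in $\Omega$, let $e=b-a$, and suppose $z\in\langle a,b\rangle$ satisfies
\[
\min\{|z-a|,|z-b|\}\geq C_2\,\delta(z;e).
\]
Then for every $v\in\Cb^d$ there is $\tau\in\Cb$ with
\[
\norm{v+\tau e}_z\leq C_2\frac{|b-a|}{|z-a|}\norm{v}_b.
\]
\end{proposition}

\begin{proof}
Assume $\norm{v}_b=1$. Write $z=a+\zeta e$, $D=D_{a,b}$, and $r=\delta_D(\zeta)$, so that $|\zeta|,|\zeta-1|\geq C_2r$. Choose a Riemann map of $D$ that sends $0$ to $\zeta$ and a real interval to the geodesic from $0$ to $1$. The images of suitable radii in the upper and lower half-disks form an arc $\sigma$ through $\zeta$ with ends $\xi_1,\xi_2\in\partial D$, each half of which has length at most $C_1r$.

Off $\sigma$, the function $\omega\mapsto\int_\sigma d\xi/(\xi-\omega)$ is a branch of $\log\frac{\xi_2-\omega}{\xi_1-\omega}$, and its modulus is less than $1$ at $\omega=0$ and $\omega=1$. The geodesic meets $\sigma$ only at $\zeta$, where it crosses $\sigma$ and the integral jumps by $\pm2\pi i$. Hence a continuous argument of $\frac{\xi_2-\omega}{\xi_1-\omega}$ changes by more than $\pi$ along the geodesic.

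Normalize all elements of $\Ac$ as in Lemma~\ref{lem:two}, and choose $g_j\in\Ac$ vanishing at $a+\xi_je$. We have just shown that $|\Imag(\log g_1(b)-\log g_2(b))|>\pi$. So for any $f\in\Ac$, Lemma~\ref{lem:two} applies to $(g_1,g_2)$ and to at least one of the pairs $(f,g_j)$.

The function $f(a+\omega e)$ is either $1$ or $1-\omega/\xi$ with $\xi\notin D$. Therefore
\[
|f(z)|\geq\frac{r}{r+|\zeta|}\geq\frac{r}{2|\zeta|},\qquad
|g_j(z)|=\frac{|\xi_j-\zeta|}{|\xi_j|}\leq\frac{2C_1r}{|\zeta|}\leq4C_1|f(z)|.
\]
Normalized functions satisfy $f(z)-g(z)=\zeta(f(b)-g(b))$. So the two applications of Lemma~\ref{lem:two} give
\[
|\zeta|\,|f'(v)-g_1'(v)|\leq26C_1|f(z)|.
\]
For $f\equiv1$ this reads $|\zeta|\,|g_1'(v)|\leq26C_1$. Now take $\tau=\zeta g_1'(v)$. Then
\[
|f'(v+\tau e)|=|f'(v)-g_1'(v)+g_1'(v)f(z)|\leq C_2|f(z)|/|\zeta|,
\]
and~\eqref{eq:sup} finishes the proof.
\end{proof}

\section{Limits of sections}

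Convergence of open subsets of $\Cb^m$ is Hausdorff convergence of their complements in $\Cb^m\cup\{\infty\}$. It therefore defines a compact metrizable topology. In this section $\Omega$ is again any bounded $\Cb$-convex domain.

Suppose $T_n:\Cb^m\to\Cb^d$ are affine and $T_n^{-1}(\Omega)\to G\neq\emptyset$. A \emph{limit function} is a non-constant affine function $g$ that is the limit, along a subsequence, of functions $g_n\circ T_n$ with $g_n\in\Ac$. We pass to such subsequences without comment.

\begin{lemma}\label{lem:limit}
Each point outside $G$ is a zero of a limit function. If $g=\lim g_n\circ T_n$ is a limit function, then each compact subset of $g(G)$ lies in $g_n(\Omega)$ for large $n$. In particular $g$ has no zero in $G$.
\end{lemma}

\begin{proof}
If $x\notin G$, take $x_n\to x$ with $T_n(x_n)\notin\Omega$, and $g_n\in\Ac$ vanishing at $T_n(x_n)$. As $G\neq\emptyset$, the function $g_n\circ T_n$ is non-constant for large $n$. Scale its linear part to have norm one and take a limit.

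For the second claim, let $x\in G$ and fix a closed ball in $G$ centered at $x$. For large $n$ this ball lies in $T_n^{-1}(\Omega)$, and its image under $g_n\circ T_n$ contains a fixed neighborhood of $g(x)$.
\end{proof}

\begin{proposition}\label{prop:flat}
If a product of domains $D_1,D_2\subsetneq\Cb$ is a limit of plane sections of $\Omega$, then $(\Omega,K_\Omega)$ is not Gromov hyperbolic.
\end{proposition}

\begin{proof}
Let $D_1\times D_2$ be a component of $G=\lim T_n^{-1}(\Omega)$. We may assume $B_1(1)\subset D_j$ and $0\in\partial D_j$. Then $(0,1)$ and $(1,0)$ are outside $G$, and the only lines through them that miss $D_1\times D_2$ are the coordinate axes. By Lemma~\ref{lem:limit}, both coordinates are limit functions.

Fix $R>0$ and put $\Phi_n(s,t)=T_n(e^{-s},e^{-t})$ on $[0,R]^2$. For large $n$,
\[
\tfrac14\max\{|s-s'|,|t-t'|\}-1\leq K_\Omega\big(\Phi_n(s,t),\Phi_n(s',t')\big)\leq2|s-s'|+2|t-t'|.
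\]
The lower bound holds because $\log|f|$ is $4$-Lipschitz for $f\in\Ac$. The upper bound holds because the bidisks with center $(e^{-s},e^{-t})$ and radii $(e^{-s}/2,e^{-t}/2)$ lie in a compact subset of $G$. So arbitrarily large Euclidean squares embed quasi-isometrically with uniform constants. By the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}, this cannot happen in a Gromov hyperbolic space.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\Omega$ be a bounded $\Cb$-convex John domain, normalized as in Section~\ref{sec:john}. Proposition~\ref{prop:flat} gives (1)$\Rightarrow$(2).

\medskip
\textbf{Idea of Proof:} \emph{If (3) fails, then some affine disks keep their size over many scales. Rescaling yields an open set lying over a planar domain $U$, and the John condition puts a ball of definite size in each fiber. We choose such a limit for which the union of the fibers is minimal, and use Lemma~\ref{lem:two} to show that it is a product. If (3) holds, then Proposition~\ref{prop:neck} lets us fill the gap between two ascending curves by a surface that stays away from the boundary. This forces the curves to stay together.}
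\medskip

\subsection{Rescaling when (3) fails}\label{sec:rescale}

\begin{lemma}\label{lem:halving}
Suppose there is $\theta\in(0,1)$ such that $\norm{\cdot}_q\leq\frac12\norm{\cdot}_p$ whenever $|p-q|\leq\delta(q)/c$ and $\delta(p)\leq\theta\delta(q)$. Then (3) holds.
\end{lemma}

\begin{proof}
Let $p,q\in\Omega$ be arbitrary and let $\gamma$ ascend from $p$. Put $N=1/(c\theta)$, $s_k=(N^k-1)\delta(p)$, and $p_k=\gamma(s_k)$. Let $m$ be the largest index with $s_m\leq H$, and note that $H\leq1$. The hypothesis applies to $(p_k,p_{k+1})$ for $k<m$. Also $|p_m-q|\leq2H$ and $N^{m+1}\delta(p)>H$. With $\lambda=\log2/\log N$, inequality~\eqref{eq:compare} gives
\[
\norm{v}_q\leq\frac{3H}{\delta(q)}\,2^{-m}\norm{v}_p\leq\frac{6H}{\delta(q)}\left(\frac{\delta(p)}{H}\right)^\lambda\norm{v}_p.\qedhere
\]
\end{proof}

Use coordinates $(u,w)\in\Cb^d\times\Cb$ and put $c_1=c/12$.

\begin{definition}
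Let $G\subset\Cb^d\times\Cb$ be open and let $U\subsetneq\Cb$ be a domain. The pair $(G,U)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A)] there are affine maps $T_n:\Cb^{d+1}\to\Cb^d$, functions $f_n\in\Ac$, and a linear form $\ell$ of norm one with $T_n^{-1}(\Omega)\to G$ and $f_n(T_n(u,w))\to\ell(u)$;
\item[(B)] $G$ is disjoint from $\Cb^d\times\partial U$;
\item[(C)] for each $w\in U$ there is $u$ with $|u|\leq1$ and $B_{c_1}(u)\times B_{c_1\delta_U(w)}(w)\subset G$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exists}
If (3) fails, then there is an admissible pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:halving} there are $p_n,q_n,v_n$ with
\[
|p_n-q_n|\leq\delta(q_n)/c,\qquad\delta(p_n)/\delta(q_n)\to0,\qquad\norm{v_n}_{p_n}=1,\qquad\norm{v_n}_{q_n}>1/2.
\]
For $h>0$, let $O_n(h)$ be the set of $w\in\Cb$ such that
\begin{enumerate}
\item[(i)] $\dist(p_n+wv_n,\Omega)<h$, and
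\item[(ii)] $|f'(v_n)|<h|f'|$ for every $f\in\Ac$ vanishing at $p_n+wv_n$.
\end{enumerate}
This set is open, since a limit of hyperplanes missing $\Omega$ misses $\Omega$. It contains $\Delta$ and increases with $h$. Some $f\in\Ac$ has $|f'(v_n)|>|f(q_n)|/2\geq|f'|\delta(q_n)/2$, and then $|f(p_n)|\leq(2/c)|f(q_n)|\leq(4/c)|f'(v_n)|$. So for $h\leq\delta(q_n)/2$, the set $O_n(h)$ omits a point of modulus at most $4/c$.

Pass to a subsequence along which $O_n(k\delta(p_n))$ converges for every integer $k\geq1$. The limits increase with $k$, so they converge to their union $O$. Let $k_n\to\infty$ so slowly that $h_n=k_n^2\delta(p_n)$ satisfies
\[
O_n(h_n/k_n)\to O,\qquad O_n(k_nh_n)\to O,\qquad k_nh_n\leq\delta(q_n)/2.
\]
Then $\Delta\subset O\neq\Cb$. Let $U$ be the component of $O$ containing $0$. Put
\[
T_n(u,w)=p_n+h_nu+wv_n,
\]
and pass to a subsequence with $T_n^{-1}(\Omega)\to G$.

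(A) Let $f_n\in\Ac$ vanish at a boundary point nearest to $p_n$, with $|f_n'|=1/h_n$. Then $|f_n'(v_n)|\leq|f_n(p_n)|\leq k_n^{-2}$. So a subsequence of $f_n\circ T_n$ converges to a linear form in $u$ of norm one.

(B) Each $\xi\in\partial U$ is a limit of points $\xi_n\notin O_n(k_nh_n)$. Fix $u$ and let $n$ be large. If (i) fails at $\xi_n$, then $T_n(u,\xi_n)\notin\Omega$. If (ii) fails for $f$, then $f\circ T_n(u,\cdot)$ has a zero within $|u|/k_n$ of $\xi_n$. Hence $(u,\xi)\notin G$.

(C) Let $w\in U$ and $r=\delta_U(w)$. For large $n$ we have $B_{r/2}(w)\subset O_n(h_n/k_n)$. By~\eqref{eq:cork} there is $z_n=T_n(u_n,w)\in\Omega$ with $|u_n|\leq1$ and $\delta(z_n)\geq ch_n/2$. Let $f\in\Ac$. If $|f'(v_n)|<h_n|f'|/k_n$, then $|f'(v_n)|\leq2|f(z_n)|/(ck_n)$. Otherwise (ii) shows that $f\circ T_n(0,\cdot)$ has no zero in $B_{r/2}(w)$, so
\[
\tfrac r2|f'(v_n)|\leq|f(T_n(0,w))|\leq(3/c)|f(z_n)|.
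\]
Thus $\norm{v_n}_{z_n}\leq6/(cr)$ for large $n$. Also $\norm{h_nu}_{z_n}\leq2|u|/c$. So $T_n$ maps $B_{c_1}(u_n)\times B_{c_1r}(w)$ into $\Omega$, and (C) holds with $u$ a limit point of $(u_n)$.
\end{proof}

\subsection{A minimal pair is a product}\label{sec:product}
Assume (3) fails. An affine change of the variable $w$ preserves admissibility. So any pair can be \emph{centered} at a given point of $U$, meaning that this point is moved to $0$ and $\delta_U(0)=1$.

Given centered admissible pairs $(G_k,U_k)$, pass to a subsequence along which $G_k$ and $U_k$ converge. Let $G=\lim G_k$, and let $U$ be the component of $\lim U_k$ containing $0$. We call $(G,U)$ a limit of the pairs. It is admissible. Indeed, (A) follows by a diagonal argument, (B) holds because each point of $\partial U$ is a limit of points of $\partial U_k$, and (C) holds because $\delta_{U_k}\to\delta_U$ on $U$.

Let $P=P(G,U)$ be the projection of $G\cap(\Cb^d\times U)$ to $\Cb^d$. It is open and non-empty, and $\ell$ has no zero on it, so $0\notin P$. Centering does not change $P$. For a limit as above, each compact subset of $P(G,U)$ lies in $P(G_k,U_k)$ for large $k$. By Fatou's lemma, some admissible pair therefore minimizes the finite integral
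\[
\int_{\Cb^d}\dist(u,\Cb^d\setminus P)\,e^{-|u|^2}\,du.
\]
Fix such a pair $(G,U)$, with $T_n,f_n,\ell$ as in (A). Any limit $(G^*,U^*)$ of centerings of this pair has $P(G^*,U^*)\subset P$. By minimality, $P(G^*,U^*)=P$.

Fix $u_1\in P$. We will show that $\{u_1\}\times U\subset G$. In this subsection, lengths and distances in $U$ refer to the quasihyperbolic metric $|dw|/\delta_U(w)$. On a path of length at most $R$ starting at $a$ we have
\begin{equation}\label{eq:qh}
|w-a|\leq e^R\delta_U(a),\qquad\delta_U(w)\geq e^{-R}\delta_U(a).
\end{equation}

\begin{lemma}\label{lem:dense}
There are $\rho,R>0$ such that every point of $U$ is at distance less than $R$ from $S=\{w\in U:B_\rho(u_1)\times\{w\}\subset G\}$.
\end{lemma}

\begin{proof}
Otherwise the claim fails for $\rho=1/k$ and $R=k$ at some point $w_k$. Center $(G,U)$ at $w_k$ to get $(G_k,U_k)$, and take a limit $(G^*,U^*)$. Since $P(G^*,U^*)=P$, there are $w\in U^*$ and $\rho>0$ with $\overline{B_\rho(u_1)}\times\{w\}\subset G^*$. For large $k$ this set lies in $G_k$, and the distance from $0$ to $w$ in $U_k$ stays bounded. This contradicts the choice of $w_k$.
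\end{proof}

\begin{lemma}\label{lem:sc}
The domain $U$ is simply connected.
\end{lemma}

\begin{proof}
Let $\xi\in\partial U$. By (B), some limit function $g=\lim g_n\circ T_n$ vanishes at $(u_1,\xi)$. By Lemma~\ref{lem:dense} and~\eqref{eq:qh}, the set $S$ accumulates at $\xi$. As $g$ has no zero on $B_\rho(u_1)\times S$, it cannot depend on $u$. So we may take $g=w-\xi$, and (C) gives $U-\xi\subset g(G)$.

By Lemma~\ref{lem:limit}, any loop in $U-\xi$ lies in $g_n(\Omega)$ for large $n$. That domain is simply connected and omits $0$. Hence no loop in $U$ winds around a point of $\partial U$, and so none winds around a point of $\Cb\setminus U$.
\end{proof}

\begin{lemma}\label{lem:product}
We have $\{u_1\}\times U\subset G$.
\end{lemma}

\begin{proof}
Suppose $w_1\in U$ and $(u_1,w_1)\notin G$. Take a limit function $g=\lim g_n\circ T_n$ vanishing at this point. Since $S\neq\emptyset$ it depends on $w$, so we may write
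\[
g(u,w)=w-w_1+\ell_1(u-u_1)
\]
with $\ell_1$ linear. Fix a branch of the logarithm on each $g_n(\Omega)$. For $a\in S$ and large $n$, put $\theta_n(a)=\log g_n(T_n(u_1,a))$. For $\epsilon>0$, the set
\[
E=\{a\in U:\epsilon|a-w_1|\leq\delta_U(a)\leq1/\epsilon\}
\]
is compact.

\medskip
\noindent\textbf{Claim.} \emph{Let $\epsilon$ be small enough. If $\sigma$ is a path of length at most $R'=2R+1$ from $a\in S\setminus E$ to $b\in S$, then $\sigma$ avoids $w_1$ and}
\[
\theta_n(b)-\theta_n(a)\longrightarrow\int_\sigma\frac{dw}{w-w_1}.
\]

\emph{Case 1: $\delta_U(a)>1/\epsilon$.} For small $\epsilon$, \eqref{eq:qh} gives $c_1\delta_U(w)>|\ell_1|(1+|u_1|)$ at every $w\in\sigma$. With $u$ as in (C) we get
\[
w-w_1=g\big(u,\,w-\ell_1(u-u_1)\big)\in g(G).
\]
So a fixed neighborhood of $\sigma-w_1$ lies in $g_n(\Omega)$ for large $n$, and the claim follows.

\emph{Case 2: $\delta_U(a)<\epsilon|a-w_1|$.} Put $\eta=\epsilon e^{R'}$ and assume $\eta\leq1/2$. By~\eqref{eq:qh}, $|w-a|\leq\eta|a-w_1|$ on $\sigma$. So the integral is the principal logarithm of $(b-w_1)/(a-w_1)$. This quotient is the limit of $\exp(\theta_n(b)-\theta_n(a))$. If the claim fails, then $|\Imag(\theta_n(b)-\theta_n(a))|>\pi$ along a subsequence.

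Fix $u_2$ with $|u_2|=\rho/2$ and $\ell(u_2)\neq0$, independently of $a,b,\epsilon$. Put
\[
a_n=T_n(u_1,a),\quad b_n=T_n(u_1,b),\quad v_n=T_n'(u_2,0),\quad F_n=\frac{f_n}{f_n(a_n)},\quad H_n=\frac{g_n}{g_n(a_n)}.
\]
Since $b\in S$, we have $\norm{v_n}_{b_n}\leq1$ for large $n$. Moreover
\[
F_n(b_n)\to1,\qquad F_n'(v_n)\to\mu:=\ell(u_2)/\ell(u_1)\neq0,\qquad\lim|H_n(b_n)-1|\leq\eta.
\]
We use Lemma~\ref{lem:two} at the points $a_n,b_n$. Its conclusion fails for the pair $(F_n,1)$ when $n$ is large, so $|\Imag\log F_n(b_n)|\leq\pi/3$. Its hypothesis therefore holds for both $(H_n,1)$ and $(H_n,F_n)$. Adding the two conclusions and letting $n\to\infty$ gives $|\mu|\leq4\eta$. This is false for small $\epsilon$, which proves the claim.

\medskip
By Lemma~\ref{lem:sc} and the Riemann mapping theorem, there is a smooth loop in $U$ that winds once around $w_1$ and stays at distance more than $R$ from $E$. Divide it into arcs of length at most $1$, and join each division point to $S$ by a path of length at most $R$. This gives a closed chain of finitely many paths as in the claim. The differences of $\theta_n$ along the chain add up to $0$, while the integrals add up to $2\pi i$. This is a contradiction.
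\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
If (3) fails, then the minimal pair satisfies $G\cap(\Cb^d\times U)=P\times U$ by Lemma~\ref{lem:product}. Put $\iota(\zeta,w)=(\zeta u_1,w)$, and let $G_0$ be a subsequential limit of $(T_n\circ\iota)^{-1}(\Omega)$. Clearly $G_0\supset\iota^{-1}(G)\neq\emptyset$. If $\iota(x)\notin G$, take a limit function $g$ vanishing at $\iota(x)$. Then $g\circ\iota$ is non-constant, so it is a limit function for $G_0$, and $x\notin G_0$. Hence $G_0=\iota^{-1}(G)$.

Let $D$ be a component of $\{\zeta:\zeta u_1\in P\}$. Then $0\notin D$, and $D\times U$ is a component of $G_0$ by (B). So (2) fails.
\end{proof}

\subsection{Ascending curves stay together}
Now assume (3). The left side of~\eqref{eq:E} equals $\norm{v}_q/\norm{v}_p$.

\begin{lemma}\label{lem:thick}
For each $A\geq1$ there is $\epsilon>0$ such that, if $a,b\in\Omega$ and $|a-b|\leq A\min\{\delta(a),\delta(b)\}$, then
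\[
\delta(z)\geq\epsilon\,\big(\delta(b)+|z-b|\big)\qquad\text{for all }z\in\langle a,b\rangle.
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $A$ and $\Omega$. Put $e=b-a$, $H=\delta(b)+|z-b|$, and $m=\min\{|z-a|,|z-b|\}$. Note that $\delta(a)\asymp\delta(b)$ and $H\lesssim\delta(b)+m$.

If $\norm{e}_b\leq1/10$, the claim follows from~\eqref{eq:short} and~\eqref{eq:half}. It is also clear if $m\leq\frac12\min\{\delta(a),\delta(b)\}$. So we may assume that $\norm{e}_b>1/10$ and $m\gtrsim H$. By~\eqref{eq:E} with $p=z$ and $q=b$, it is enough to find $w\neq0$ with
\[
\norm{w}_z\lesssim\frac{\delta(b)}{H}\norm{w}_b.
\]
If $m<C_2\delta(z;e)$, then $\norm{e}_z\leq C_2|e|/m$, and $w=e$ works. Otherwise choose $v\notin\Cb e$ minimizing $\norm{\cdot}_b$ on $v+\Cb e$. This is possible since $d\geq2$. Proposition~\ref{prop:neck} gives $w\in v+\Cb e$ with
\[
\norm{w}_z\leq C_2\frac{|e|}{m}\norm{v}_b\lesssim\frac{\delta(b)}{H}\norm{w}_b.\qedhere
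\]
\end{proof}

Define
\[
\Sigma_\epsilon(x,r)=\{z\in\Omega:\delta(z)\geq\epsilon r,\ |z-x|\leq r/\epsilon\}.
\]
This set is covered by a bounded number of balls of radius $\epsilon r/2$ centered in it, and each such ball has $K_\Omega$-diameter at most $2$. So the $K_\Omega$-diameter of each component of $\Sigma_\epsilon(x,r)$ is bounded in terms of $\epsilon$ and $d$ alone.

\begin{lemma}\label{lem:fill}
There is $\epsilon\in(0,c)$ with the following property. Let $\alpha,\beta$ ascend from $x,y$, where $\norm{x-y}_y\leq c/4$, and let $\delta(x)<r<\epsilon$. Then $\alpha(r)$ and $\beta(r)+x-y$ lie in the same component of $\Sigma_\epsilon(x,r)$.
\end{lemma}

\begin{proof}
Put $\tilde\beta=\beta+x-y$ and let $0\leq s\leq1$. By~\eqref{eq:compare}, $\norm{x-y}_{\beta(s)}\leq1/2$ and $\delta(x)\leq2\delta(y)$. By~\eqref{eq:half}, both $\alpha(s)$ and $\tilde\beta(s)$ lie in $\Omega$ and satisfy
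\begin{equation}\label{eq:both}
\delta(\cdot)\geq\tfrac c4(\delta(x)+s),\qquad|\cdot-x|\leq s.
\end{equation}
Define $\Gamma:[0,1]^2\to\Omega$ by $\Gamma(s,\cdot)=\langle\alpha(s),\tilde\beta(s)\rangle$. It is continuous by Lemma~\ref{lem:cont}. Lemma~\ref{lem:thick} with $A=8/c$ gives $\epsilon\in(0,c/4)$, depending only on $\Omega$, such that
\begin{equation}\label{eq:surface}
\delta(\Gamma(s,t))\geq\epsilon\,\big(s+|\Gamma(s,t)-x|\big).
\end{equation}

The function $\delta\circ\Gamma$ is less than $r$ on the side $s=0$ and greater than $r$ on the side $s=1$. A closed set separating two opposite sides of a square has a component that meets the other two sides. Apply this to $\{\delta\circ\Gamma=r\}$. By~\eqref{eq:surface}, the image of the component is a connected subset of $\Sigma_\epsilon(x,r)$. It contains points $\alpha(s_1)$ and $\tilde\beta(s_2)$ at which $\delta=r$, so $\delta(x)+s_j\geq r$ and $s_j\leq r/\epsilon$. By~\eqref{eq:both}, the arc of $\alpha$ between $s_1$ and $r$ lies in $\Sigma_\epsilon(x,r)$, and so does the arc of $\tilde\beta$ between $s_2$ and $r$.
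\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
We apply Lemma~\ref{lem:criterion} with $h=\delta$ and an ascending curve from each point. Condition (a) holds for $C_0\geq1/c$. Tails of ascending curves are ascending, so (b) reduces to the following statement: if $\alpha,\beta$ ascend from $x,y$ and $K_\Omega(x,y)\leq M$, then $K_\Omega(\alpha(r),\beta(r))$ is bounded independently of $M$ for $r\geq\Lambda(M)\delta(x)$.

Take $\epsilon$ from Lemma~\ref{lem:fill}. If $r\geq\epsilon$, both points lie in the compact set $\{\delta\geq c\epsilon\}$. So let $\Lambda\delta(x)\leq r<\epsilon$. By~\eqref{eq:lower}, a geodesic from $x$ to $y$ contains points $x=x^0,\dots,x^N=y$, with $N\geq1$, such that
\[
\norm{x^j-x^{j+1}}_{x^{j+1}}\leq c/4,\qquad\delta(x^j)\leq e^{4M}\delta(x),\qquad\norm{x-x^j}_{x^j}\leq e^{4M}.
\]
Let $\alpha^j$ ascend from $x^j$, with $\alpha^0=\alpha$ and $\alpha^N=\beta$. For $z\in\Sigma_\epsilon(x^j,r)$, inequality~\eqref{eq:E} with $p=x^j$ and $q=z$ gives
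\[
\norm{x-x^j}_z\leq C\left(\frac{e^{4M}}{\epsilon\Lambda}\right)^\lambda(1+\epsilon^{-2})\,e^{4M}.
\]
Choose $\Lambda>e^{4M}$ so that the right side is at most $1/2$. By~\eqref{eq:half}, translation by $x-x^j$ then maps $\Sigma_\epsilon(x^j,r)$ into $\Sigma_{\epsilon/2}(x,r)$, and moves each of its points a distance at most $1$.

By Lemma~\ref{lem:fill}, all the points $\alpha^j(r)+x-x^j$ therefore lie in one component of $\Sigma_{\epsilon/2}(x,r)$. The first of them is $\alpha(r)$, and the last is within distance $1$ of $\beta(r)$. The diameter bound for this component does not involve $M$, so the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:disks}}

By Theorem~\ref{thm:main}, inequality~\eqref{eq:E} holds. Taking $q=o$ gives the power bound. This does not immediately exclude disks, because a disk in the boundary of a John domain may have no nearby translate inside the domain. We first show that supporting hyperplanes are tangent to any such disk.

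\begin{lemma}\label{lem:tangent}
If $\varphi:\Delta\to\partial\Omega$ is holomorphic and $f\in\Ac$, then $f\circ\varphi$ has no simple zero.
\end{lemma}

\begin{proof}
Suppose it has one. We may assume that the zero is at $0$ and that $\varphi(0)=0$. Put $e=\varphi'(0)/|\varphi'(0)|$. Then $f'(e)\neq0$, and
\begin{equation}\label{eq:tangent}
\dist(\zeta e,\partial\Omega)=O(|\zeta|^2),\qquad\delta(q;e)\leq|f(q)|/|f'(e)|=O(|q|).
\end{equation}
Let $\{n_1,\dots,n_N\}$ be a $(c/4)$-dense subset of the closed unit ball of $\Cb^d$, and fix an integer $M\geq400C_2/c$. We will choose $\eta\in(0,1)$ and then let $h\to0$. Put $r=\eta h$.

Let $Q_0\subset\Cb$ be the square of side $h$ centered at $0$. Say that $\zeta\in Q_0$ has \emph{color} $j$ if $\zeta e+rn_j\in\Omega$ and $\delta(\zeta e+rn_j)\geq cr/4$. For small $h$, every point has a color, by~\eqref{eq:tangent} and~\eqref{eq:cork}. Divide $Q_0$ into $M^2$ equal squares. If the first color is absent from one of them, pass to that square and repeat with the next color. We arrive at a square $Q\subset Q_0$ of side $s\geq M^{-N}h$ and a color $j$ that occurs in all $M^2$ subsquares of $Q$. Let
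\[
D=\{\zeta:\zeta e+rn_j\in\Omega\}.
\]

Take $q\in\Omega$ with $|q|\leq h$ and $\delta(q)\geq ch/2$. If $\zeta\in D\cap Q$ and $h$ is small, then $p=\zeta e+rn_j$ has $\delta(p)\leq2r$. So~\eqref{eq:E} and~\eqref{eq:tangent} give $\delta_D(\zeta)\leq C'\eta^\lambda h$, with $C'$ independent of $\eta$ and $h$. Fix $\eta$ with $C'\eta^\lambda\leq M^{-N}/(20C_2)$. Then
\begin{equation}\label{eq:narrow}
\delta_D\leq s/(20C_2)\quad\text{on }D\cap Q.
\end{equation}
In particular $D$ omits a point $\zeta_*$ within $s/20$ of the center of $Q$.

Mark points at spacing at most $s/M$ around the circle of radius $s/4$ concentric with $Q$. Move each by at most $2s/M$ to a point of color $j$, and join consecutive points by geodesics of $D$. If every geodesic stayed within $s/10$ of its initial point, the resulting loop would wind around $\zeta_*$. But $D$ is simply connected. So there are points $a,b\in\Omega$ coming from parameters of color $j$, and a point $z\in\langle a,b\rangle$, with
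\[
|a-b|\leq5s/M,\qquad|z-a|=s/10,\qquad|z-b|\geq s/20.
\]
The parameter of $z$ lies in $Q$. By~\eqref{eq:narrow}, Proposition~\ref{prop:neck} applies. For $v=-rn_j$ we have $\norm{v}_b\leq4/c$, so there is $\tau$ with
\[
\norm{v+\tau e}_z\leq C_2\cdot\frac{50}{M}\cdot\frac4c\leq\frac12.
\]
Thus $z^*=z+v+\tau e$ lies in $\Omega\cap\Cb e$, and $\delta(z^*)\geq\delta(z)/2$.

Lemma~\ref{lem:thick} with $A=4/(c\eta)$ gives $\delta(z)\geq\epsilon h$, with $\epsilon>0$ independent of $h$. Then $|\tau|\leq\delta(z;e)\big(\frac12+r/\delta(z)\big)=O(h)$, so $|z^*|=O(h)$. Now~\eqref{eq:tangent} gives $\epsilon h/2\leq\delta(z^*)=O(h^2)$, which is false for small $h$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:disks}]
Suppose $\varphi:\Delta\to\partial\Omega$ is holomorphic and non-constant. We may assume $v=\varphi'(0)\neq0$.

Let $f\in\Ac$, and suppose $f\circ\varphi$ is non-constant and has a zero. As $f(\Omega)$ is simply connected, $0$ is not isolated in its complement. So $f-t\in\Ac$ for some arbitrarily small $t\neq0$. For such $t$ the function $(f-t)\circ\varphi$ has a simple zero, contrary to Lemma~\ref{lem:tangent}. Hence each $f\circ\varphi$ is either identically zero or free of zeros.

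These functions lie in a finite dimensional space. By Hurwitz's theorem, the zero-free elements of its unit sphere form a compact set. So there is $C''$ with $|f'(v)|\leq C''|f(\varphi(0))|$ for all $f\in\Ac$. By~\eqref{eq:cork} there are points $q\to\varphi(0)$ with $|q-\varphi(0)|\leq2\delta(q)/c$. At these points $|f(\varphi(0))|\leq(3/c)|f(q)|$, so $\norm{v}_q\leq3C''/c$. This contradicts the power bound.
\end{proof}

\section{Proofs of Theorem~\ref{thm:sharp} and Proposition~\ref{prop:spiral}}

As in~\cite{Z17}, the domain in Theorem~\ref{thm:sharp} is a projective image of an unbounded convex domain. We replace the cone used there by a domain whose slope converges very slowly.

\subsection{An unbounded model}
For $\tau\geq1$ put
\[
\psi(\tau)=\int_1^\tau\Big(1+\frac1{1+\log t}\Big)dt.
\]
The inverse $\chi:[0,\infty)\to[1,\infty)$ satisfies $\frac12\leq\chi'\leq1$ and $0\leq\chi''(t)\leq2/t$. So $F(z)=\chi(|z|)$ is convex and $1$-Lipschitz on $\Cb^{d-1}$, and its Hessian at $z\neq0$ is at most $2/|z|$. The convex domain
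\[
W=\{(z_0,z)\in\Cb\times\Cb^{d-1}:\Imag z_0>F(z)\}
\]
contains no complex line.

\begin{lemma}
The space $(W,K_W)$ is Gromov hyperbolic.
\end{lemma}

\begin{proof}
For $p=(z_0,z)$ put $h(p)=\Imag z_0-F(z)$ and $p_s=p+(is,0)$. These curves run in half-planes contained in $W$, so condition (a) of Lemma~\ref{lem:criterion} holds with $C_0=1$. Given $V=(v_0,v)$, let
\[
m(\rho)=\max_{|\zeta|\leq\rho}\big(F(z+\zeta v)-F(z)-\Imag(\zeta v_0)\big).
\]
The disk $\{p_s+\zeta V:|\zeta|\leq\rho\}$ lies in $W$ exactly when $m(\rho)<h(p)+s$.

Let $\kappa$ be the norm of the real linear form $\zeta\mapsto dF_z(\zeta v)-\Imag(\zeta v_0)$, where $dF_0=0$. Put $t=\rho|v|$ and $\omega(\rho)=t^2/(|z|+t)$, read as $0$ if $t=0$. The remainder $F(z+\zeta v)-F(z)-dF_z(\zeta v)$ lies in $[0,2t]$, and is at most $2t^2/|z|$ when $0<t\leq|z|/2$. Hence
\[
\kappa\rho\leq m(\rho)\leq\kappa\rho+6\omega(\rho).
\]
Choose $|\zeta|=\rho$ with $\zeta v$ real orthogonal to $z$ and $\Imag(\zeta v_0)\leq0$. This gives $m(\rho)\geq\frac12(\sqrt{|z|^2+t^2}-|z|)\geq\omega(\rho)/4$. It follows that $m(k\rho)\leq25k^2m(\rho)$ for $k\geq1$.

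Now suppose $K_W(p_s,q_s)\leq M$, and take $V=q-p$. By~\eqref{eq:lower}, $m(e^{-4M})<h(p)+s$. So $m(2)<h(p)+r$ whenever $r\geq100e^{8M}(h(p)+s)$, and then $K_W(p_r,q_r)\leq1$. This is condition (b).
\end{proof}

\subsection{The bounded image}
The projective map $(z_0,z)\mapsto(u,w)=(-1/z_0,z/z_0)$ sends $W$ biholomorphically onto
\[
\Omega=\{(u,w):\tau(u)>1,\ |w|<R(u)\},\qquad\tau(u)=\frac{\Imag u}{|u|^2},\quad R(u)=|u|\,\psi(\tau(u)).
\]
This domain is bounded and Gromov hyperbolic. It is $\Cb$-convex because projective maps preserve lines. Since $\psi(\tau)/\tau\to1$, we have $R(iy)\to1$ as $y\searrow0$, and $\limsup_{u\to0}R(u)\leq1$. So
\[
\partial\Omega\cap\{u=0\}=\{0\}\times\{|w|\leq1\}.
\]
Near the other boundary points $\Omega$ is a diffeomorphic image of a convex domain, hence Lipschitz. It remains to examine the boundary near $u=0$.

Write $u=x+iy=|u|e^{i\theta}$ and $\Lambda=1+\log(1/|u|)$. Where $\tau\geq1$, direct computation gives
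\begin{align*}
|u|R_x&=\sin\theta\cos\theta\,(\psi/\tau-2\psi'),\\
|u|R_y&=\sin^2\theta\,(\psi/\tau-\psi')+\psi'\cos^2\theta.
\end{align*}
Thus $|u||R_x|\leq4|\cos\theta|$. As $\tau=\sin\theta/|u|\leq1/|u|$, we also have
\[
\psi-\tau\psi'=-2+\int_1^\tau\frac{dt}{(1+\log t)^2}\geq\tau\Lambda^{-2}-3.
\]
For small $|u|$ it follows that
\[
|u|R_y\geq\Lambda^{-2}\sin^2\theta+\cos^2\theta-3|u|\geq\tfrac14(\cos^2\theta+\Lambda^{-2}).
\]
Hence $R_y\geq1$ and $|R_x|\leq8\Lambda R_y$ for small $|u|$.

Fix a small $y_0>0$. Then $R(iy_0)>1$, so we can choose $1<\rho_0<R(iy_0)$. For small $|x|$ and $0\leq\rho<\rho_0$, the set of $y<y_0$ with $\tau>1$ and $R>\rho$ is an interval $(Y(x,\rho),y_0)$, where $Y\geq0$. So near $\{0\}\times\{|w|\leq1\}$ the domain is $\{y>Y(x,|w|)\}$.

For $x\neq0$ we have $R(x+iY)=\rho$, and implicit differentiation gives
\[
|Y_\rho|\leq1,\qquad|Y_x|\leq8\big(1+\log(1/|x|)\big).
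\]
Moreover $Y(x,\rho)\to Y(0,\rho)$ as $x\to0$, because $R$ is continuous at the points $iy$ with $0<y\leq y_0$ and strictly increasing in $y$. Integrating the two bounds shows that $Y$ is log-Lipschitz. This proves Theorem~\ref{thm:sharp}. \qed

\subsection{A domain with a spiral}
For small $\alpha>0$ put $h(u)=\Real(ue^{i\alpha\log|u|})$, with $h(0)=0$, and let
\[
V=\{(u,w)\in\Cb^2:|w|^2<h(u)\}.
\]
The bi-Lipschitz map $(u,w)\mapsto(ue^{i\alpha\log|u|},w)$ sends $V$ onto $\{|w|^2<\Real u\}$. In projective space $V$ has exactly one boundary point at infinity. The involution $(u,w)\mapsto(1/u,w/u)$ preserves $V$ and exchanges that point with the origin.

Since $h(-1)<0$, the image $\Omega$ of $V$ under $(u,w)\mapsto(1,w)/(u+1)$ is a bounded domain. Near each boundary point it is a bi-Lipschitz image of a half-space, so it is a John domain. No open segment in $V$ ends at the origin, and no circular arc does either unless it is tangent there to $\{u=0\}$. The reason is that $h$ changes sign along any smooth arc leaving $u=0$ with non-zero velocity. A segment in $\Omega$ corresponds to a segment or circular arc inside a complex line, and the line $\{u=0\}$ misses $V$. So no open segment in $\Omega$ ends at $(1,0)$.

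A bounded domain in $\Cb^2$ is $\Cb$-convex if, at each boundary point, the set of complex lines through that point which miss the domain is non-empty and connected \cite[Theorem 2.5.2]{APS}. We show that there is always exactly one such line, and we may do this in $V$.

At the origin, $\{u=0\}$ misses $V$. Every line $\{w=au\}$ meets $V$, since $h(u)=|u|$ for some arbitrarily small $u\neq0$. The involution takes care of the point at infinity.

For $u\neq0$ and small $\alpha$ we have $|h_u|\geq1/4$, where $h_u=\partial h/\partial u$. So every other boundary point $(u_0,w_0)$ is smooth, and the complex tangent line is the only candidate. If $w_0=0$, this line is $\{u=u_0\}$, which misses $V$. Otherwise, on this line we have
\[
|w|^2=h(u_0)+dh_{u_0}(\zeta)+\frac{|h_u(u_0)|^2}{h(u_0)}|\zeta|^2\geq h(u_0)+dh_{u_0}(\zeta)+\frac{|\zeta|^2}{16|u_0|},
\]
where $\zeta=u-u_0$. On the other hand
\[
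h(u)-h(u_0)-dh_{u_0}(\zeta)=O\big(\alpha|\zeta|^2/|u_0|\big)
\]
with an absolute constant. For $|\zeta|\leq|u_0|/2$ this holds because the Hessian of $h$ is $O(\alpha/|u|)$. For larger $\zeta$ it holds because the left side has modulus at most $\alpha|u|\big|\log|u/u_0|\big|+\alpha|\zeta|$. So for small $\alpha$ the tangent line misses $V$. This proves Proposition~\ref{prop:spiral}. \qed

\end{document}
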